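# Superinflation, anisotropy, and nonsingular passages through antigravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study homogeneous universes filled with a nonminimally coupled scalar field, and look for nonsingular histories that leave empty space and return to it. Such homoclinic solutions were found numerically for a flat isotropic universe with conformal coupling and a potential unbounded below. They were later regarded as incompatible with anisotropy. It is proved here that anisotropic homoclinics of Bianchi type VIII exist for every coupling $\xi>0$ and for a wide class of potentials, including that of a free massive field. They are analytic and causally geodesically complete. For the quartic potential, necessary and sufficient conditions are obtained at arbitrary coupling, both for these solutions and for the flat ones. The time-symmetric flat homoclinic is shown to be a limit of anisotropic ones.

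## I. Introduction

A scalar field coupled to the curvature can turn a contracting universe into an expanding one through a superinflationary stage, $\dot H>0$. Saa *et al.* [1,2] examined this possibility for a flat Friedmann-Robertson-Walker (FRW) universe with conformal coupling, $\xi=1/6$, and potential $\frac12m^2\psi^2-\frac14\Omega\psi^4$. For $0<\Omega<m^2/3$, their numerical phase portraits contain homoclinic orbits, which emerge from Minkowski space, bounce, and dilute back to it.

These orbits enter the antigravity region, where the coefficient $F=1-\xi\psi^2$ of the scalar curvature is negative. Starobinsky [3] had found that anisotropy makes the surface $F=0$ singular (see also [4]). Abramo *et al.* [5] confirmed this for Bianchi I metrics and concluded that any departure from isotropy destroys the homoclinics. The obstruction was extended to more general actions in [6]. Later bouncing solutions of these theories [7] are isotropic and rely on potentials with a negative part. Anisotropic solutions have been continued into antigravity [8], but only by passing through a singularity.

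In this article, we show that the homoclinics require neither isotropy, nor conformal coupling, nor a negative potential. We consider diagonal metrics of Bianchi types I, II, VI$_0$, VII$_0$ and VIII. A solution is called *homoclinic* if it is smooth for all proper times $t$, is not Minkowski space, and tends to empty space as $t\to\pm\infty$. By the latter we mean that $\psi$, $\dot\psi$, the expansion rates, and the Riemann tensor in the comoving orthonormal frame all tend to zero. For the quartic potential above, with $m>0$ and arbitrary real $\xi$ and $\Omega$, we prove the following.

**(A)** Homoclinics exist if and only if $\xi>0$ and $\Omega<2\xi m^2$. In that case there are infinitely many of type VIII, and $\min F$ can be taken arbitrarily close to zero. The existence part holds for all the admissible potentials defined in Section II.

**(B)** In types I, II, VI$_0$ and VII$_0$, every homoclinic is a flat FRW solution. Flat homoclinics exist if and only if

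$$\xi>0,\qquad \max(0,1-6\xi)<\frac{\Omega}{2\xi m^2}<1. \tag{1}$$

**(C)** Under (1), the time-symmetric flat homoclinic is a limit, on compact time intervals, of type VIII homoclinics.

All the solutions constructed are analytic and causally geodesically complete. For $\xi=1/6$, condition (1) is the range observed in [1]. Statement (A) includes the free field and every stable quartic potential, $\Omega\le0$, for which no flat homoclinic exists.

Section II sets up the equations. Section III excludes or constructs the passage through antigravity, case by case. The return to empty space is proved in Section IV, and the scope of the results is discussed in Section V.

## II. The model

With $8\pi G=1$ and signature $(-+++)$, the action is

$$S=\int d^4x\sqrt{-g}\left[\tfrac12FR-\tfrac12(\partial\psi)^2-V\right],\qquad F=1-\xi\psi^2,\quad V=\tfrac12m^2\psi^2-\tfrac14\Omega\psi^4 . \tag{2}$$

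In the notation of [1], $m^2=6\alpha$ and $\omega=0$. The metric is

$$ds^2=-dt^2+\sum_i a_i^2(\omega^i)^2,\qquad d\omega^1=-k_1\,\omega^2\wedge\omega^3\quad\text{(and cyclically)}.$$

Types I, II, VI$_0$ and VII$_0$ have $k_3=0$. Type VIII has $(k_1,k_2,k_3)=(k,k,-\ell)$ with $k,\ell>0$. We write $a^3=a_1a_2a_3$, $H_i=\dot a_i/a_i$, $H=\dot a/a$, $\sigma^2=\frac12\sum(H_i-H)^2$ and $n_i=k_ia_i^2/a^3$. The spatial Ricci eigenvalues are [9]

$$\mathcal R_1=\tfrac12\left[n_1^2-(n_2-n_3)^2\right]\quad\text{(and cyclically)}, \tag{3}$$

and $u=-\frac12\sum\mathcal R_i\ge0$ for all these types. With $E=F+\frac32F_\psi^2=1-\xi(1-6\xi)\psi^2$, the field equations give

$$3FH^2+3H\dot F=\tfrac12\dot\psi^2+V+F(\sigma^2+u), \tag{4}$$

$$\frac{d}{dt}\left[Fa^3(H_i-H_j)\right]=-Fa^3(\mathcal R_i-\mathcal R_j), \tag{5}$$

$$E(\ddot\psi+3H\dot\psi)+\tfrac12E_\psi\dot\psi^2=2F_\psi V-FV_\psi=-\psi\left[m^2+(\xi m^2-\Omega)\psi^2\right]. \tag{6}$$

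In terms of $G=FH+\frac12\dot F=(Fa^2)^{\displaystyle\cdot}/2a^2$, Eq. (4) implies

$$3G^2=\tfrac12E\dot\psi^2+FV+F^2(\sigma^2+u). \tag{7}$$

Where $F\ne0$, the Einstein metric $|F|g$ has Hubble rate $H_E=G/(F|F|^{1/2})$, which obeys

$$\dot H_E=-|F|^{-1/2}\left(\frac{E\dot\psi^2}{2F^2}+\sigma^2+\frac u3\right). \tag{8}$$

For $\xi>0$, let $\psi_c=\xi^{-1/2}$. We call an even analytic potential *admissible* if

$$V(0)=0,\qquad V_{\psi\psi}(0)=m^2>0,\qquad V(\psi_c)>0,\qquad (V/F^2)_\psi>0\ \text{ on }(0,\psi_c).$$

By the last expression in (6), the quartic potential is admissible exactly when $\Omega<2\xi m^2$.

We also need a frame that is regular at $F=0$. For $\psi>0$ and $E>0$, define

$$\Phi=F\exp\left(-\frac23\int_{\psi_c}^{\psi}\frac{d\psi}{\sqrt{2E/3}+2\xi\psi}\right),\qquad \tilde g=\frac F\Phi\, g,\qquad W(\Phi)=\frac{\Phi^2}{F^2}V .$$

The ratio $\Phi/F$ is analytic and positive, and $\Phi_\psi=-\sqrt{2E/3}\,\Phi/F<0$. This last relation cancels the kinetic term, so (2) takes O'Hanlon's form [10],

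$$S=\int d^4x\sqrt{-\tilde g}\left[\tfrac12\Phi\tilde R-W(\Phi)\right],\qquad W(0)=V(\psi_c). \tag{9}$$

Section IV shows that, for admissible $V$, a flat or type VIII solution that crosses $F=0$ regularly with $\dot F>0$ is future complete and tends to empty space. To obtain a homoclinic, it is therefore enough to find a solution that is symmetric about an instant with $F<0$ and then crosses $F=0$ in this way.

## III. Homoclinic solutions

Every homoclinic must enter the antigravity region. Suppose first that $F>0$ at all times. Then $H_E$ is nonincreasing by (8) and vanishes at both ends. Hence $\dot\psi=\sigma=u=0$, and the solution is Minkowski space. Suppose next that $F$ touches zero without becoming negative. There $\dot\psi=0$, so (4) gives $V(\psi_c)=0$, and (6) makes $\psi$ constant, which is impossible.

Thus there is a bounded time interval $J$ with $F<0$ inside and $F=0$ at its ends. We may take $\psi\geq\psi_c$ on $J$.

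### A. The case $\xi\le0$ or $\Omega\ge2\xi m^2$

For $\xi\le0$, $F$ never vanishes. For $\xi>0$ and $\Omega\ge2\xi m^2$, we have $V<0$ inside $J$, and the right-hand side of (6) is positive there. At a zero of $E$, the left-hand side would be $\frac12E_\psi\dot\psi^2\le0$. Hence $E>0$ on $J$, and (7) gives $G\neq0$ in its interior. But $Fa^2$ vanishes at both ends of $J$, so $G$ must have an interior zero. This proves the necessity in (A).

From now on, $\xi>0$ and $V(\psi_c)>0$. By (4), all zeros of $F(t)$ are then simple.

### B. The case of types I, II, VI$_0$ and VII$_0$

With $n_3=0$, Eqs. (3) and (5) give

$$\frac{d}{dt}\left[Fa^3(H_1+H_2-2H_3)\right]=-Fa^3(n_1-n_2)^2 .$$

Integrating over $J$, we find $n_1=n_2$ there. This excludes types II and VI$_0$.

In type VII$_0$, $Q=\ln(n_1/n_2)$ satisfies $(Fa^3\dot Q)^{\displaystyle\cdot}=Fa^3q(t)Q$ with $q$ continuous. Near a simple zero $t_0$ of $F$, this bounds $|\dot Q|$ by a multiple of $\big|\int_{t_0}^t|Q|\,dt\big|$. Gronwall's inequality then carries $Q=0$ across $t_0$. The slices are therefore flat at all times, as they are in type I. The quantities $Fa^3(H_i-H_j)$ are constant and vanish where $F$ does, so the solution is flat FRW.

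At the maximum of such a solution's field $\psi$, Eq. (4) reads $V=3FH^2\le0$. Therefore $\Omega>0$, and $\psi$ reaches $\psi_0=(2m^2/\Omega)^{1/2}$.

If $\xi<1/6$, then $E$ vanishes at $\psi_s=[\xi(1-6\xi)]^{-1/2}$, and we claim that $\psi_0<\psi_s$. For $\psi_0>\psi_s$, Eq. (7) would give $G^2<0$ at $\psi_s$. For $\psi_0=\psi_s$, Eqs. (6) and (7) give $\dot\psi\ne0$ and $G=0$ there. The solution would then make an excursion into $E<0$ with $H_E=0$ at both ends, contradicting (8). This proves the necessity of (1).

Conversely, assume (1). Let $x$ be the scale factor of $\tilde g$, let $y=x\Phi$, and let primes denote derivatives in conformal time $\tau$. The action (9) gives

$$3x''=x^3W_\Phi,\qquad 3y''=x^3(4W-\Phi W_\Phi),\qquad 3x'y'=x^4W. \tag{10}$$

Start from $x=1$, $y=\Phi_0\equiv\Phi(\psi_0)<0$ and $x'=y'=0$. This solution is even in $\tau$. Since $W(\Phi_0)=0$ and $W_\Phi(\Phi_0)>0$, both $x'$ and $y'$ become positive.

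While $y<0$, these signs make $\Phi=y/x$ increase. Then $W>0$, and the constraint preserves the signs. The first equation in (10) gives $x'^2\le Mx^4$ for some constant $M$. Hence $dy/dx\ge W/3M$ and $y'\ge x^2W/(3\sqrt M)$, where $W$ is bounded away from zero after any fixed positive time. So $y$ reaches zero at a finite time, with $x$ finite and $y'>0$. Together with Section IV, this proves (B).

### C. The case of type VIII

Let $V$ be any admissible potential. Given constants $\epsilon,W_0>0$, put $\Phi=-\epsilon f$ and $w(f)=W(-\epsilon f)/W_0$, and write

$$\tilde g=\frac{\epsilon}{W_0}\left\{e^{2v-4b}\left[-d\tau^2+(\omega^3)^2\right]+e^{2b}\left[e^{P}(\omega^1)^2+e^{-P}(\omega^2)^2\right]\right\}.$$

The function $P$ describes a circularly polarized gravitational wave, as in type VII models [11]. Let $r=fe^{2b}$, which is positive in the antigravity region, and let $\mu=k\ell$. We abbreviate

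$$C=\mu re^{2v-6b}\cosh P,\qquad D=\tfrac14\ell^2re^{4v-12b},\qquad \mathcal E=\tfrac14P'^2+k^2\sinh^2P,$$

$$T=e^{2v-2b}w,\qquad \tilde T=e^{2v-2b}(w+fw_f).$$

Up to a constant factor and a total derivative, (9) reduces to

$$L=-r'v'+3rb'^2+\tfrac14rP'^2-rk^2\sinh^2P-C-D+T,$$

with zero energy. The constraint and the equations of motion are

$$r'v'=3rb'^2+r\mathcal E+C+D-T, \tag{11}$$

$$r''=2C+4D-2T, \tag{12}$$

$$(rb')'=C+2D-\tfrac13\tilde T, \tag{13}$$

$$(rP')'=-2k^2r\sinh2P-2C\tanh P, \tag{14}$$

$$(rv')'=2k^2r\sinh^2P+2C+2D-\tilde T. \tag{15}$$

The constraint has been used to simplify (15). Conversely, (15) follows from (11)–(14) wherever $r'\ne0$. Two consequences will be needed:

$$\left[r(v'-3b')\right]'=2k^2r\sinh^2P-C-4D, \tag{16}$$

$$2r'v'-r''=6rb'^2+2r\mathcal E-2D. \tag{17}$$

In this subsection $\epsilon$ is small and $W_0=W(-\epsilon)$. Thus $w(1)=1$, and $w=1+O(\epsilon)$, $w_f=O(\epsilon)$ for $|f|\le2$. At $\tau=0$ we prescribe

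$$r=1,\qquad b=v=P=0,\qquad r'=b'=v'=0,\qquad P'=\theta\in[0,2].$$

The constraint becomes $\frac14\theta^2+\mu+\mu^2/4k^2=1$, which fixes $\mu\in[0,1)$ as a continuous function of $(\theta,k)$. The functions $r,b,v$ are even and $P$ is odd, so the solution is time symmetric. The family runs from pure spatial curvature ($\theta=0$, $P\equiv0$) to a pure wave ($\theta=2$, $\mu=0$).

We shall show that all these solutions reach $r=0$, and that some of them do so regularly. Below, $M$ denotes positive constants independent of $\theta$, of large $k$ and of small $\epsilon$.

*The initial stage.* For small $\epsilon$ we have $\tilde T\le\frac{11}{10}T$. For $2\le j\le5$, Eqs. (12) and (13) then give

$$(r'-jrb')'=(2-j)(C+2D)-2T+\tfrac j3\tilde T\le-\tfrac16T. \tag{18}$$

The choice $j=2$ shows that $f$ decreases, so it stays in $(0,1]$ while $r>0$. The choice $j=4$ shows that $h=re^{-4b}$ decreases. The choice $j=5$ gives

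$$p\equiv rb'/r'<\tfrac15\qquad\text{wherever }r'<0. \tag{19}$$

From (14),

$$\mathcal E'=-\frac{r'}{2r}P'^2-\frac CrP'\tanh P. \tag{20}$$

Since $k^2\sinh^2P\le\mathcal E$, Eqs. (12), (13), (15) and (20) bound the derivatives of $r,r',b,b',v,v',\mathcal E$ in terms of these same quantities, uniformly in $k\ge1$. Hence there is a fixed $\tau_0>0$ such that all of them are bounded by $M$ on $[0,\tau_0]$, with $\frac12\le r\le2$ and $|P|\le M/k$.

On that interval, (18) gives $h\le1-\tau^2/M$. Therefore

$$r''=2e^{2v-2b}(\mu h\cosh P-w)+4D\le-\tau^2/M+M(\epsilon+k^{-2}).$$

For large $k$ and small $\epsilon$, there is thus a fixed $c>0$ such that

$$r'(\tau_0)\le-2c,\qquad h(\tau_0)\le e^{-2c}.$$

We take $\epsilon$ small enough that also $w\ge e^{-c}$ on $[0,1]$.

*The approach to $r=0$.* Let $s=\ln[r(\tau_0)/r]$. Consider the largest interval starting at $\tau_0$ on which the solution exists, $r>0$, and

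$$r'\le-c,\qquad |P|\le c+\frac s{10},\qquad \int_{\tau_0}^\tau D\,d\tau\le1. \tag{21}$$

Its length is at most $2/c$. We show that all three inequalities improve on it.

We have $db/ds=-p$ and $d\ln h/ds=-(1-4p)<-\frac15$. Consequently $C/T=\mu h\cosh P/w\le1$, and so

$$-2T\le r''\le4D.$$

Dividing (17) by $r'$ and integrating gives $e^{2v}\le M|r'|\exp(-6\int p^2ds)$. Since $2p-6p^2\le\frac16$, it follows that $T\le M|r'|\,r^{-1/6}$. Integrating $r''\ge-2T$ then gives $|r'|\le M$. By (19) we also have $12p-12p^2\le\frac{48}{25}$, and $\ell\le1/k$. Hence

$$C\le T\le Mr^{-1/6},\qquad D\le Mk^{-2}r^{-23/25}. \tag{22}$$

As $d\tau\le|dr|/c$, we obtain $\int D\,d\tau\le Mk^{-2}$ and $r'\le-2c+Mk^{-2}$. For large $k$, this improves the first and third inequalities in (21).

For the wave, (20) yields

$$(r^2\mathcal E)'=2rr'k^2\sinh^2P-rCP'\tanh P\le2Cr\sqrt{\mathcal E}.$$

So $r\sqrt{\mathcal E}$ can grow by at most $\int C\,d\tau$, and it is bounded by $M$. Fix $\delta<\frac12$, and let $M_\delta$ denote constants that may also depend on $\delta$. Where $r\ge\delta$, we have $\mathcal E\le M_\delta$ and $|P|\le M_\delta/k$. The adiabatic invariant $I=r\mathcal E+\frac14r'PP'$ obeys

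$$I'=r'k^2\left(\sinh^2P-\tfrac12P\sinh2P\right)+\tfrac14\left(r''-\frac{r'^2}{r}\right)PP'-C\left(P'+\frac{r'}{2r}P\right)\tanh P .$$

The first term is $O(k^2P^4)$, so $|I'|\le M_\delta/k$. Thus $r\mathcal E\le M+M_\delta/k$ for $r\ge\delta$. For $r\le\delta$, the growth bound and (22) then give

$$\left|\frac{dP}{ds}\right|\le\frac2c\,r\sqrt{\mathcal E}\le\frac2c\left[\sqrt{\delta\,(M+M_\delta/k)}+M\delta^{5/6}\right].$$

Choose $\delta$ small and then $k\ge k_0$ large, so that the right-hand side is below $\frac1{20}$ and $|P|\le c/2$ for $r\ge\delta$. Then $|P|\le c/2+s/20$, which improves the second inequality in (21).

Equations (11), (13) and (22) now keep all variables bounded as long as $r$ stays away from zero. Hence the solution continues until $r\to0$ at a finite time $\tau_*$, and (21) and (22) hold throughout.

*The choice of parameters.* The right-hand sides of (12)–(14) are $O(r^{-23/25})$, locally uniformly in $(\theta,k)$. Therefore the limits

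$$r'_*=\lim r'<0,\qquad \Pi_b=\lim rb',\qquad \Pi_P=\lim rP'$$

exist and are approached at the rate $O(r^{2/25})$. They are continuous in $(\theta,k)$, being locally uniform limits of values on the transversal sections $r=\text{const}$.

At $\theta=2$ we have $C=D=0$, and (13) gives $\Pi_b<0$.

At $\theta=0$ we have $P\equiv0$, and (16) gives $\lim r(v'-3b')<0$. Multiplying (11) by $r$ shows that $rv'\to3\Pi_b^2/r'_*$. Hence $\Pi_b(\Pi_b/r'_*-1)<0$. Since $\Pi_b/r'_*\le\frac15$ by (19), we conclude that $\Pi_b>0$.

Where $\Pi_P\ne0$, let $N(\theta,k)$ be the number of zeros of $P'$ in $(0,\tau_*)$. The zeros of $rP'$ are simple by (14), and they stay away from both endpoints. So $N$ is finite and locally constant. On $[0,\tau_0]$, Eq. (14) has the form $(rP')'+qP=0$ with $r\le2$ and $q\ge2k^2$. Sturm comparison gives

$$N\ge k\tau_0/\pi-1. \tag{23}$$

Suppose that, for some $k_1\ge k_0$, the functions $\Pi_b$ and $\Pi_P$ have no common zero with $k\ge k_1$. Then $N$ is locally constant on the set $Z=\{\Pi_b=0,\ k\ge k_1\}$. In particular, it is bounded on the compact slice $k=k_1$ of $Z$.

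We now use the continuation principle [12]: if a continuous function on a rectangle has strictly opposite signs on two opposite sides, its zero set contains a connected set joining the other two sides. For every $k_2>k_1$, a connected subset of $Z$ therefore joins $k=k_1$ to $k=k_2$. The number $N$ is constant on it, which contradicts (23) for large $k_2$.

Hence $\Pi_b=\Pi_P=0$ occurs for arbitrarily large $k$. At these points $0<\theta<2$, so $\mu>0$ and the metric is of type VIII.

*The crossing.* At such a point, $b'$ and $P'$ are $O(r^{-23/25})$, so $b$ and $P$ converge as $r\to0$. By (11), $v$ converges too. Use $r$ as the independent variable, and put $z=(r',b,v,P)$ and $\zeta=(b',P')$. Equations (11)–(14) take the form

$$\frac{dz}{dr}=\Xi(r,z,\zeta),\qquad \frac{d(r\zeta)}{dr}=\Psi(r,z),$$

where $\Xi$ and $\Psi$ are analytic for $r'\ne0$, including at $r=0$. Since $r\zeta\to0$,

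$$\zeta(r)=\int_0^1\Psi\big(\lambda r,z(\lambda r)\big)\,d\lambda,\qquad z(r)=z(0)+\int_0^r\Xi\,dr. \tag{24}$$

After $\zeta$ is substituted, the second equation is a contraction for small $|r|$, because its Lipschitz constant is $O(|r|)$. This holds both for continuous functions on an interval and for bounded holomorphic functions on a disc. The unique solution is therefore analytic in $r$, and also in $z(0)$ and the parameters.

Our solution thus extends analytically through $r=0$, with $\dot F>0$, and the same happens at $-\tau_*$. By Section IV it is homoclinic, with $\min F=-\epsilon+O(\epsilon^2)$. For fixed $\epsilon$, the Ricci eigenvalues (3) of the slice of maximal $\psi$ determine $k$, so infinitely many of these solutions are distinct. This completes the proof of (A).

### D. The case of small anisotropy

Assume (1) and take $\epsilon=W_0=1$. The symmetric flat solution of Section III B solves (11)–(15) with $P=\mu=0$, $v=3b$, $x=e^b$ and $r=-xy$. Let $\tau_*$ be its crossing time, and let $\rho_0$ and $b_*$ be the values of $r'$ and $b$ there.

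Solve (24) with

$$z(0)=(\rho,\,b_*,\,3b_*,\,\beta),\qquad \mu=\beta^2\nu,$$

for $\rho$ near $\rho_0$ and small $\beta$. For $\beta=0$ these solutions are flat FRW, by (14) and (16). Follow each solution backwards to the zero of $b'$ near $\tau=0$. This zero is simple, because $x''(0)>0$ in (10). There, evaluate

$$G_1=r',\qquad G_2=P/\beta,\qquad G_3=r(v'-3b')/\beta^2 .$$

By (14) and (16), these are analytic in $(\rho,k,\nu,\beta)$, also at $\beta=0$. If all three vanish with $\beta\ne0$, then $r'=b'=v'=P=0$, and the solution is time symmetric. We examine them at $\beta=0$.

First, $G_1$ depends only on $\rho$ and vanishes at $\rho_0$. The constrained system (10) has the scaling symmetry $(x,y,\tau)\to(\lambda x,\lambda y,\tau/\lambda)$. Modulo this symmetry, $y=0$ and $x'=0$ are transversal sections of a two-dimensional flow, and $y'/x^2$ is a coordinate on each. The map between them is a local diffeomorphism. Since $r'=-xy'$ on both sections, $\partial_\rho G_1\neq0$ at $\rho_0$.

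Second, at $\rho=\rho_0$ we have $G_2=\chi(0)$, where $\chi$ is the solution of

$$(r\chi')'+4k^2r\chi=0$$

that is regular at $\tau_*$, with $\chi(\tau_*)=1$. The number of zeros of $\chi$ in $(0,\tau_*)$ grows without bound with $k$, and can change only when $\chi(0)=0$. So $G_2$ vanishes along an unbounded sequence of values $k=k^{(n)}$. At each of them, the Lagrange identity

$$-r(0)\chi'(0)\,\partial_k\chi(0)=8k\int_0^{\tau_*}r\chi^2d\tau$$

shows that $\partial_kG_2\ne0$. Note that $G_2$ is independent of $\nu$.

Third, (16) gives

$$G_3=\int_0^{\tau_*}r\,(\nu-2k^2\chi^2)\,d\tau .$$

This has a simple zero at a *positive* value of $\nu$.

The Jacobian of $(G_1,G_2,G_3)$ with respect to $(\rho,k,\nu)$ is thus triangular and invertible. For each $n$, the implicit function theorem gives a branch of time-symmetric solutions that cross $F=0$ regularly. For small $\beta\neq0$ they have $\mu>0$, so they are of type VIII. They tend to the flat solution as $\beta\to0$. With Section IV, this proves (C).

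## IV. Asymptotic analysis

Let $V$ be admissible, and consider a flat or type VIII solution that has just crossed into $F>0$. Unless stated otherwise, all quantities in this section refer to the Einstein metric $Fg$. Its scale factor grows from zero, so $H>0$ initially.

The field $\phi=\int_0^\psi\sqrt E\,d\psi/F$ ranges over the real line. Its potential $U=V/F^2$ satisfies $\phi U_\phi>0$ for $\phi\neq0$, tends to infinity with $|\phi|$, and equals $\frac12m^2\phi^2+O(\phi^4)$ near the origin. The equations are

$$3H^2=\tfrac12\dot\phi^2+U+\sigma^2+u,\qquad \dot H=-\tfrac12\dot\phi^2-\sigma^2-\tfrac13u,$$

$$\ddot\phi+3H\dot\phi+U_\phi=0,\qquad (a^3H_i)^{\displaystyle\cdot}=a^3(U-\mathcal R_i). \tag{25}$$

*Decay of the field.* This step is standard (see Rendall [13]). Since $-3H^2\le\dot H\le0$, the rate $H$ stays positive and bounded. So $\phi$, $\dot\phi$ and $\sigma$ are bounded, the solution is global, and $F$ stays away from zero. Moreover $H\ge1/(3t+M)$, so $a\to\infty$.

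The quantities $\dot\phi^2$, $\sigma^2$ and $u$ are integrable, while $\ddot\phi$ and $\dddot\phi$ are bounded. Hence $\dot\phi\to0$ and $\ddot\phi\to0$, and the field equation gives $\phi\to0$. Since $3H^2-U$ is integrable, $H\to0$.

*Completeness.* The function $K=a^2(3H^2+\frac32H\phi\dot\phi)$ satisfies

$$\dot K=a^2H\left(2U-\tfrac32\phi U_\phi-\tfrac12\dot\phi^2-4\sigma^2\right)+\tfrac32a^2(\dot H-H^2)\phi\dot\phi .$$

Here $2U-\frac32\phi U_\phi=-\frac12m^2\phi^2+O(\phi^4)$ and $|\dot H-H^2|\le4H^2$. So $\dot K\le0$ at late times. Since $\phi\dot\phi=O(H^2)$, eventually $K\ge2a^2H^2$, and therefore

$$aH\le M,\qquad a\le M(1+t). \tag{26}$$

The constraint gives $H_i\ge-H$. In any metric of our class, the orthonormal spatial momentum $q$ of a causal geodesic obeys $d|q|^2/dt=-2\sum H_iq_i^2$. Passing to the physical metric $g$ changes $H_i\,dt$ by $-\frac12d\ln F$, and $F\to1$. Hence $|q|\le Ma$ along the geodesics of $g$. Their affine length is at least a positive multiple of $\int dt/a$, which diverges by (26).

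*Decay of the curvature.* In the flat case this follows from $H,\dot H\to0$. In type VIII, put $A=a_3$ and $B=\sqrt{a_1a_2}$, with expansion rates $H_A$ and $H_B$. We have

$$2u=\tfrac12(n_1-n_2)^2+\tfrac12n_3^2+|n_3|(n_1+n_2)\le6H^2,\qquad \sqrt{n_1n_2}=k/A .$$

By (3), (25) and the Gauss-Codazzi equations, the Riemann tensor is then $O(H^2+H/A)$. By (26), $H/A\le M(A^2B)^{-2/3}$. It remains to prove that $A^2B\to\infty$.

The constraint reads

$$H_B(H_B+2H_A)=\tfrac14(H_1-H_2)^2+\tfrac12\dot\phi^2+U+u>0.$$

Since $H>0$, both factors are positive, so $A^2B$ increases.

Suppose that it stays bounded. Then $a^6=(A^2B)B^3$ gives $B\to\infty$, and $A$ is comparable to $1/a$. Consequently

$$\eta\equiv\frac{|n_3|}{n_1+n_2}\le\frac{\ell A^2}{2kB^2}\to0.$$

Equations (3) and (25) give

$$(a^3H_B)^{\displaystyle\cdot}\ge\tfrac12a^3|n_3|(n_1+n_2)\ge k\ell A,\qquad (a^3H_A)^{\displaystyle\cdot}\ge-\tfrac12a^3n_3^2\ge-\eta\,(a^3H_B)^{\displaystyle\cdot}.$$

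The first relation and (26) imply $a^3H_B\to\infty$. The second then gives $\liminf H_A/H_B\ge0$. So $2H_A+H_B\ge\frac12H_B$ at late times, and $A^2B$ grows at least like $B^{1/2}$. This is a contradiction.

The curvature of $Fg$ therefore tends to zero. Since $\phi,\dot\phi,\ddot\phi\to0$, so do the curvature and the expansion rates of $g$. The past is covered by time symmetry.

## V. Discussions

The mechanism can be read from Eqs. (4) and (16). Where $F<0$, gravitational waves and negative spatial curvature both contribute negative energy. They can thus take over the role played in [1] by the negative part of the potential. Each of them alone produces shear that diverges at $F=0$. Their anisotropic stresses have opposite signs, however, and type VIII contains both. Their ratio is adjusted to make $\Pi_b$ vanish, and the wave number to make $\Pi_P$ vanish. The mean expansion rate passes from negative to positive values, so each of these universes goes through superinflation.

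The divergence found in [3–6] is not in question. Regularity imposes two conditions at each crossing, so the solutions obtained here are finely tuned. We make no claim of stability, and the gravitons still have negative energy while $F<0$. What fails beyond Bianchi I is the inference that every anisotropy is fatal: by (C), anisotropic homoclinics exist arbitrarily close to the isotropic one.

A single regular passage through $F=0$ is a conformal continuation in the sense of [14]. In the Einstein frame it is an isotropic singularity, and prescribing data there, as in (24), is a familiar device [15]. The additional problem solved here is to obtain two such passages on the same anisotropic solution.

The group of type VIII has cocompact lattices, so the spatial sections may be taken compact. The construction of Section III C uses only that $W$ is analytic with $W(0)>0$. It therefore gives a regular double crossing for any action (9) with these properties, including the scalar form of $f(R)$ theories. We have not classified the homoclinics of Bianchi class B or type IX, and the existence of inhomogeneous ones remains open.
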